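\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\A}{{\mathcal A}}
\let\eps\varepsilon
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[On the inviscid limit of the quantum Navier-Stokes system]{On the Inviscid Limit of the Quantum Navier-Stokes System: Viscosity Does Not Select the Schr\"odinger Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vanishing viscosity limit of the quantum Navier-Stokes system has been proposed [by D. {\sc Bresch}, M. {\sc Gisclon} and I. {\sc Lacroix-Violet} (2019)] as a way to single out one of the many solutions of the quantum Euler system. The natural candidate for the limit is the solution given by the nonlinear Schr\"odinger equation, and it is the limit as long as the wave function does not vanish. We prove that it is not the limit afterwards. We work on the real line, with any smooth positive datum whose Schr\"odinger evolution first reaches vacuum at a single nondegenerate zero. Such data form a nonempty open set. The viscous solutions remain smooth and positive beyond the vacuum time, on an interval independent of the viscosity. Their limit points are weak solutions of the quantum Euler system which conserve the energy, and none of them is the Schr\"odinger solution. They solve a Schr\"odinger equation with a unilateral constraint, in which the two sides of the vacuum acquire a relative phase. This phase grows like the square root of the elapsed time, with an explicit constant. The proof reduces the dynamics near the vacuum to a Volterra equation with a repulsive force, and gives an $H^2$ estimate which is uniform in the viscosity.
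\end{abstract}

\maketitle

\section{Introduction}

Quantum fluid models describe superfluids, Bose-Einstein condensates and electrons in small devices by a density and a velocity. The basic inviscid model, the quantum Euler system, comes from a nonlinear Schr\"odinger equation through the Madelung transform (see \cite{CDS}). Its viscous counterpart, the quantum Navier-Stokes system, was derived from a collisional Wigner equation in \cite{BM}. The inviscid system has too many solutions. Convex integration produces infinitely many of them \cite{DFM}, and uniqueness fails even for irrotational flows once the density vanishes \cite{W,MS}. As for classical fluids, one hopes that viscosity tells which solution is relevant. This program was started in \cite{BGL}. A relative entropy is used there to show that, on the torus, the weak solutions of \cite{LV} converge to a dissipative solution of the quantum Euler system. This identifies the limit as long as a smooth solution with positive density exists.

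This paper is about what happens next. The Schr\"odinger solution goes through vacuum without any singularity, and so provides a canonical continuation. We show that viscosity selects a different one. Let us first present the two models.

\medskip

\noindent {\bf Quantum Navier-Stokes system.} In dimension $d$ the system reads
\begin{equation}\label{QNSd}
\begin{gathered}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)-2\nu\dive(\rho D(u))=2\eps^2\rho\nabla\Bigl(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Bigr),
\end{gathered}
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$. The Planck constant $\eps$ is fixed, and we set $\eps=1$ by rescaling time. We study flows which depend on one variable $x\in\R$, with $\rho\to1$ at infinity:
\begin{equation}\label{QNS}
\rho_t+(\rho u)_x=0,\qquad
(\rho u)_t+(\rho u^2+p(\rho))_x=2\nu(\rho u_x)_x+2\rho\Bigl(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Bigr)_x .
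\end{equation}
We assume that $p'(\rho)=\rho h'(\rho)$ with $h\in C^\infty([0,\infty))$ and $h(1)=0$. This includes $p=\rho^\gamma$ for integers $\gamma\ge2$. No monotonicity is needed.

For fixed $\nu>0$ much is known. Global weak solutions were built in \cite{J,AS,LV}, and with a nontrivial far field in \cite{AHS}. Other capillarities are treated in \cite{GL,ABS,JP}. Large strong solutions have recently been obtained in several dimensions under relations between viscosity and capillarity \cite{HMZ,GHL}. Inviscid limits in classes of dissipative solutions are found in \cite{BGL,BT}. We know of no earlier comparison between the limit and the Schr\"odinger solution after vacuum has appeared.

\medskip

\noindent {\bf Quantum Euler system.} For $\nu=0$, with the momentum $m=\rho u$, System \eqref{QNS} becomes
\begin{equation}\label{QE}
\rho_t+m_x=0,\qquad m_t+\Bigl(\frac{m^2}{\rho}+p(\rho)+4\bigl((\sqrt\rho)_x\bigr)^2\Bigr)_x=\rho_{xxx}.
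\end{equation}

\noindent {\it The Schr\"odinger solution.} Let $F(z)=h(|z|^2)z$. If $\Psi$ solves
\begin{equation}\label{NLS}
\Psi_t=i\Psi_{xx}-\tfrac i2F(\Psi),
\end{equation}
then $\rho=|\Psi|^2$ and $m=2\im(\bar\Psi\Psi_x)$ solve \eqref{QE}, whether or not $\Psi$ vanishes. This is how finite energy weak solutions are constructed in \cite{AM}; see also \cite{AMZ} for a theory at the $H^2$ level in one dimension. For $p=\rho^2$, \eqref{NLS} is the Gross-Pitaevskii equation. The typical zero of $\Psi$ is an isolated point $(T^*,x^*)$ at which the curve $x\mapsto\Psi(t,x)$ crosses the origin of the complex plane with nonzero speed. The total variation of the argument along the curve then jumps by $2\pi$. This event is called a {\it phase slip}.

\medskip

\noindent {\bf Main results of the paper.} Suppose that the first zero of $\Psi$ is a phase slip. Let $a=|\Psi_x(T^*,x^*)|$, and let $b>0$ be the crossing speed. Theorem \ref{main} says that the solutions $(\rho^\nu,u^\nu)$ of \eqref{QNS} with the same initial density and velocity are smooth and positive up to a time $T^*+\tau_0$ independent of $\nu$. They converge to the Schr\"odinger solution up to time $T^*$. But for $0<t\le\tau_0$,
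$$
\limsup_{\nu\to0}\ \min_x\sqrt{\rho^\nu(T^*+t,x)}\le Ct^{5/4},\qquad\text{while}\qquad \min_x|\Psi(T^*+t,x)|\ge bt-Ct^2 .
$$
So no subsequence converges to the Schr\"odinger solution. This is not due to anomalous dissipation or to a lack of compactness: the limit points are strong limits, solve \eqref{QE} and conserve the energy. We also describe them. The curve $x\mapsto\psi(t,x)$ is stopped at the origin instead of crossing it, and its two halves rotate relative to each other by the angle
$$
\frac ba\sqrt{\frac{32\,t}{\pi}}+O(t^{5/8}).
$$

Here is the idea. Just before the slip, the wave function is close to $a(x-\xi)+i\beta$ with $\beta>0$ small. The fluid goes through a neck of width $\beta/a$ with a velocity of order $1/\beta$. Viscosity opposes this flow. It acts on the wave function as a potential step of height $\lambda/a$, where $\lambda=\pi a^3\nu/\beta^2$. The step emits waves, and these act back on the neck. With the vacuum time shifted to $0$, we shall prove that
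\begin{equation}\label{model}
\dot\beta(t)=-b+\int_{-\tau}^t\frac{\lambda(s)}{\sqrt{8\pi(t-s)}}\,ds+\text{error}.
\end{equation}
However small $\nu$ is, the force $\lambda$ keeps $\beta$ positive. Multiplying \eqref{model} by $\lambda$ bounds $\nu/\beta$ and $\iint\lambda(t)\lambda(s)|t-s|^{-1/2}$ uniformly in $\nu$. The latter quantity is exactly what controls the emitted waves in $H^2$, and hence the error.

Several tools are borrowed. The effective velocity comes from \cite{BDL,J}, the augmented formulation from \cite{BGL}, and the use of a complex velocity from \cite{BDD}. The reduction to a Volterra equation is in the spirit of the theory of concentrated nonlinearities \cite{AT}. That the phase can be changed across a zero without violating \eqref{QE} is the observation behind \cite{W,MS}. The new point is that viscosity forces such a change, starting from smooth positive data.

\medskip

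In Section \ref{sec2} we write \eqref{QNS} as an equation for a wave function. Section \ref{sec3} defines phase slips and treats the times before vacuum. Section \ref{sec4} contains the uniform estimates, and Section \ref{sec5} the main theorem. Two technical lemmas are proved in the Appendix.

\section{Wave function, energy identity and definition of solutions}\label{sec2}

We write $\|\cdot\|_q$ for the norm of $L^q(\R)$. For $k\ge1$ we use the Zhidkov algebra
$$
X^k=\{f\in L^\infty(\R;\mathbb C):\ f_x\in H^{k-1}\},\qquad \|f\|_{X^k}=\|f\|_\infty+\|f_x\|_{H^{k-1}},
$$
and we set $X^\infty=\bigcap_kX^k$, $H^\infty=\bigcap_kH^k$. Let $H(\rho)=\int_1^\rho h$.

\begin{defi}
An initial datum $(\rho_0,u_0)$ is admissible if $\rho_0>0$, $\rho_0-1\in H^\infty$ and $u_0=2\theta_0'$ with $\theta_0\in X^\infty$ real. Its wave function is $\Psi_0=\sqrt{\rho_0}\,e^{i\theta_0}$.

A classical solution of \eqref{QNS} is a solution such that $\log\rho$ and $u$ are continuous in time with values in $H^\infty$. A conservative weak solution of \eqref{QE} is a distributional solution whose energy
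$$
\int_\R\Bigl(\frac{m^2}{2\rho}+2\bigl((\sqrt\rho)_x\bigr)^2+H(\rho)\Bigr)dx
$$
is finite and constant in time.
\end{defi}

Let $v=(\log\rho)_x$, $D_t=\partial_t+u\partial_x$ and $Lf=f_{xx}+vf_x$. A classical solution satisfies the augmented system
\begin{equation}\label{aug}
D_tv=-Lu,\qquad D_tu=2\nu Lu+Lv-h(\rho)_x .
\end{equation}
Multiplying these equations by $\rho v$ and $\rho u$ gives the energy identity
\begin{equation}\label{energy}
\partial_t\mathsf e+\partial_x\mathsf f=-2\nu\rho u_x^2,
\end{equation}
where
$$
\mathsf e=\tfrac12\rho(u^2+v^2)+H(\rho),\qquad
\mathsf f=\rho u\Bigl(\frac{u^2+v^2}{2}+h(\rho)\Bigr)-2\nu\rho uu_x-\rho(uv_x-vu_x).
$$

From now on $0<\nu\le1/2$, and
$$
\sigma=\sqrt{1-\nu^2},\qquad \zeta=\nu+i\sigma,\qquad\text{so that}\quad|\zeta|=1,\quad\zeta^2=2\nu\zeta-1 .
$$
For a function $\psi$ without zeros we set
$$
Z=\frac{\psi_x}{\psi},\qquad V(x)=2\nu\int_{-\infty}^x\im(\bar ZZ_x)\,dx',
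$$
and we consider the equation
\begin{equation}\label{W}
\psi_t=\zeta\psi_{xx}+(\nu|Z|^2+iV)\psi-\frac{i}{2\sigma}F(\psi),
\end{equation}
with the initial value $\psi_0^\nu=\sqrt{\rho_0}\exp\bigl(\frac i\sigma(\theta_0+\frac\nu2\log\rho_0)\bigr)$. Note that $\|\psi_0^\nu-\Psi_0\|_{X^2}=O(\nu)$ and that
\begin{equation}\label{Wx}
\partial_x(\nu|Z|^2+iV)=2\nu\bar ZZ_x .
\end{equation}

\begin{prop}\label{equiv}
Let $\psi\in C([0,T];X^\infty)$ solve \eqref{W} with initial value $\psi_0^\nu$, and assume $\inf|\psi|>0$. Then
\begin{equation}\label{hydro}
\rho=|\psi|^2,\qquad u=-2\re(\zeta Z)
\end{equation}
is a classical solution of \eqref{QNS} with datum $(\rho_0,u_0)$. Every such classical solution is obtained in this way.
\end{prop}

\begin{proof}
Dividing \eqref{W} by $\psi$, we get
\begin{equation}\label{logpsi}
\psi_t/\psi=\zeta(Z_x+Z^2)+\nu|Z|^2+iV-\frac{i}{2\sigma}h(\rho).
\end{equation}
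Since $v=Z+\bar Z$ and $u=-\zeta Z-\bar\zeta\bar Z$, the real part of \eqref{logpsi} is $(\log\rho)_t=-u_x-uv$. This is the mass equation. By \eqref{Wx}, the $x$-derivative of \eqref{logpsi} is
$$
D_tZ=\zeta LZ-\frac{i}{2\sigma}h(\rho)_x .
$$
Take twice the real part of this equation, and of its product with $-\zeta$. Using $\zeta^2=2\nu\zeta-1$, we obtain \eqref{aug}. The initial values match because $u=2\sigma\im Z-\nu v$.

Conversely, given a classical solution, put $Z=\frac12(v+i(u+\nu v)/\sigma)$ and define $\psi$ by integrating \eqref{logpsi} in time from $\psi_0^\nu$. The same computations show that $|\psi|^2=\rho$ and $\psi_x/\psi=Z$.
\end{proof}

\begin{prop}\label{local}
Equation \eqref{W} has a unique maximal solution $\psi^\nu\in C([0,T_\nu);X^\infty)$ with initial value $\psi_0^\nu$ and $\inf_x|\psi^\nu(t,x)|>0$. If $T_\nu<\infty$, then $\|\psi^\nu\|_{X^2}+\|1/\psi^\nu\|_\infty$ is unbounded on $[0,T_\nu)$.
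\end{prop}

\begin{proof}
Write $(\nu|Z|^2+iV)\psi=\nu\mathcal N(\psi)$. The map $\mathcal N$ does not depend on $\nu$. For $k\ge2$ it is bounded and Lipschitz with values in $X^{k-1}$, on every subset of $X^k$ where $\|\psi\|_{X^k}$ and $\|1/\psi\|_\infty$ are bounded. By Lemma \ref{semigroup}(a), the Duhamel formula is therefore a contraction in $C_tX^2$, for a time depending only on $\nu$ and on these two bounds with $k=2$. For $k\ge3$, the bound on $\|\mathcal N(\psi)\|_{X^{k-1}}$ is affine in $\|\psi\|_{X^k}$ once $\|\psi\|_{X^{k-1}}$ is bounded. Higher regularity then persists by Gronwall's lemma with kernel $t^{-1/2}$.
\end{proof}

\section{The Schr\"odinger equation: phase slips and convergence before vacuum}\label{sec3}

Equation \eqref{NLS} is locally well posed in $X^k$ for $k\ge1$, in both time directions and with persistence of regularity \cite{Ga}. Let $\Psi$ be the solution with initial value $\Psi_0$. Since $\partial_t|\Psi|^2=-2\im(\bar\Psi\Psi_{xx})$, the function $|\Psi|^2-1$ is continuous in time with values in $H^1$. Thus $|\Psi|\to1$ as $|x|\to\infty$, locally uniformly in time.

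\begin{defi}
An admissible datum leads to a phase slip at $(T^*,x^*)$ if $\Psi$ exists on $[0,T^*]$, the point $(T^*,x^*)$ is its only zero in $[0,T^*]\times\R$, and $\im(\bar\Psi_x\Psi_t)\ne0$ at this point.
\end{defi}

The last condition means that $(t,x)\mapsto\Psi(t,x)\in\mathbb C$ has a nonzero Jacobian at the zero.

\begin{prop}\label{open}
The admissible data which lead to a phase slip form a nonempty set, open for the topology of $(\rho_0-1,\theta_0)\in H^4\times X^4$.
\end{prop}

\begin{proof}
Take a smooth function which equals $1$ outside a compact set, equals $x-x^2/2$ near $0$, and has no other zero. Solve \eqref{NLS} near $t=0$ with this value at $t=0$. Then $\Psi(t)-1\in H^\infty$, and $\im(\bar\Psi_x\Psi_t)=-1$ at the origin. By the inverse function theorem and continuity, there is no other zero for small $|t|$. So $\Psi(-T^*)$ is the wave function of a suitable datum if $T^*>0$ is small.

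For openness, note that the solution extends slightly beyond $T^*$ with no further zero. Data close in $X^4$ give solutions which are close in $C^1$ with respect to $(t,x)$. By the inverse function theorem, these also have exactly one zero, and it is nondegenerate.
\end{proof}

\begin{prop}\label{before}
If the datum leads to a phase slip and $T<T^*$, then $T_\nu>T$ for small $\nu$, and
$$
\sup_{0\le t\le T}\|\psi^\nu(t)-\Psi(t)\|_{X^2}\le C_T\sqrt\nu .
$$
\end{prop}

\begin{proof}
Let $\phi=\psi^\nu-\Psi$. Then
$$
\phi_t=\zeta\phi_{xx}+\nu\mathcal N(\psi^\nu)-\frac{i}{2\sigma}\bigl(F(\psi^\nu)-F(\Psi)\bigr)+O(\nu),
$$
the last term being measured in $X^2$. As long as $\|\phi\|_{X^2}\le\frac12\inf_{[0,T]\times\R}|\Psi|$, Lemma \ref{semigroup}(a) gives
$$
\|\phi(t)\|_{X^2}\le C\nu+C\nu\int_0^t\frac{ds}{\sqrt{\nu(t-s)}}+C\int_0^t\|\phi(s)\|_{X^2}\,ds .
$$
We conclude by Gronwall's lemma and Proposition \ref{local}.
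\end{proof}

\noindent {\it Normalization.} We now fix a datum which leads to a phase slip. We translate the slip to $(t,x)=(0,0)$, so that {\it the initial time becomes $-T^*$}. Reflecting the datum in $x$ if necessary, and adding a constant to $\theta_0$, we may assume
\begin{equation}\label{ab}
\Psi_x(0,0)=a>0,\qquad \im\Psi_t(0,0)=\re\Psi_{xx}(0,0)=-b<0 .
\end{equation}
We fix $r>0$ such that $|\Psi_x(0,x)-a|\le a/8$ on $[-r,r]$.

\section{The quantum Navier-Stokes system: uniform estimates through a phase slip}\label{sec4}

In this section $\psi=\psi^\nu$, and we work on a time interval $I=[-\tau,t_1]$ with $t_1\le\tau$. For a real function $f$ and a complex function $e$ on $I$, we define
$$
[f]^2=\iint_{I\times I}\frac{f(t)f(s)}{|t-s|^{1/2}}\,dt\,ds,\qquad
\A f(t)=\int_{-\tau}^t\frac{f(s)}{\sqrt{8\pi(t-s)}}\,ds,
$$
$$
\|e\|_*=\sup\Bigl\{\int_I\omega|e|\,dt:\ \omega\ge0,\ [\omega]\le1\Bigr\}.
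$$
Their elementary properties are collected in Lemma \ref{riesz}.

We use a continuity argument with a constant $M$ to be chosen. Constants denoted by $C_0$ depend only on $\Psi$ and $h$. Constants denoted by $c$, $C$ or $O(\cdot)$ may also depend on $M$. None of them depends on $\tau$, $t_1$ or $\nu$. We take $\tau$ small depending on $M$. By Proposition \ref{before}, we can then take $\nu$ so small that
\begin{equation}\label{start}
\nu\le\tau^2,\qquad\|\psi(-\tau)-\Psi(-\tau)\|_{X^2}\le\tau^2 .
\end{equation}

\subsection{Shape of the neck}

The first assumption of the continuity argument is that $\psi$ exists on $I$ and
\begin{equation}\label{B1}
\sup_{t\in I}\|\psi(t)-\Psi(t)\|_{X^2}+\sqrt\nu\,\|\psi_{xxx}\|_{L^2(I\times\R)}\le M\tau^{1/4}.
\end{equation}
Then $\|\psi(t)-\Psi(0)\|_{X^2}\le C\tau^{1/4}$. In particular $|\psi_x-a|\le a/4$ on $[-r,r]$, and $\re\psi(t,\cdot)$ has a unique zero $\xi(t)$ in this interval. We define the real number $\beta(t)$ and the force $\lambda(t)$ by
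$$
\psi(t,\xi(t))=i\beta(t),\qquad\lambda(t)=\frac{\pi a^3\nu}{\beta(t)^2}.
$$
The functions $\xi$ and $\beta$ are of class $C^1$, and $|\xi|+|\beta|\le C\tau^{1/4}$. By \eqref{ab}, \eqref{start} and Taylor's formula, $\beta(-\tau)=b\tau+O(\tau^2)\ge b\tau/2$. Since $\psi$ does not vanish, $\beta>0$ on $I$. The second assumption is
\begin{equation}\label{B2}
[\lambda]\le M\tau^{1/4},\qquad\sup_I\frac\nu\beta\le M\tau^{1/2}.
\end{equation}
By Lemma \ref{riesz}(b), it implies
\begin{equation}\label{intl}
\int_I(1+\lambda)\,dt\le C\tau^{1/2}.
\end{equation}

We introduce
$$
d=\min(1,\beta+|x-\xi|),\qquad S=2\nu\,\psi|Z|^4\,\one_{|x|\le r},\qquad\Gamma(t)=V(t,+\infty).
$$

\begin{lem}\label{neck}
Under \eqref{B1}, at each time of $I$ we have $cd\le|\psi|\le Cd$ and
\begin{gather}
\nu\|Z\|_\infty^2+\|V\|_\infty\le C\lambda,\qquad\nu\|1/\psi\|_\infty\le C\sqrt{\nu\lambda}\le C\lambda,\label{n1}\\
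\|S\|_1\le C_0\lambda,\qquad\int_\R|S|\,|x-\xi|\,dx\le C\lambda\beta,\qquad\int_\R S\,dx=i\lambda\bigl(1+O(\tau^{1/4})\bigr),\label{n2}\\
\bigl|V-\Gamma\one_{x>\xi}\bigr|\le\frac{C\nu}{d^2},\qquad\Gamma=\frac\lambda a\bigl(1+O(\tau^{1/4})\bigr)+O(\nu\beta^{-3/2}).\label{n3}
\end{gather}
\end{lem}

\begin{proof}
For $|x|\ge r$, $|\psi|$ is bounded from above and from below. For $|x|\le r$, integrating $\psi_x$ from $\xi$ gives
\begin{equation}\label{shape}
\psi_x=a(1+\eta_1),\quad\psi=\bigl(i\beta+a(x-\xi)\bigr)(1+\eta_2),\quad
|\eta_j|\le\min\bigl(\tfrac14,C(\tau^{1/4}+|x-\xi|)\bigr).
\end{equation}
This proves the bounds on $|\psi|$, and those on $Z$ and $1/\psi$ in \eqref{n1}.

In the variable $y=a(x-\xi)/\beta$, \eqref{shape} yields, for $|x|\le r$,
$$
S\,dx=\frac{2\lambda}{\pi}\,\frac{i+y}{(1+y^2)^2}\,(1+\eta_3)\,dy,\qquad|\eta_3|\le\min\bigl(C_0,C(\tau^{1/4}+\beta|y|)\bigr).
$$
The range of $y$ contains $\{|y|\le c/\beta\}$, and $\int_\R(i+y)(1+y^2)^{-2}dy=i\pi/2$. This gives \eqref{n2}.

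Next, $\bar ZZ_x=\bar Z\psi_{xx}/\psi-|Z|^2Z$. Recall that $\psi_x$ is bounded in $L^2\cap L^\infty$ and $\psi_{xx}$ in $L^2$. Over the set $\{x':|x'-\xi|\ge|x-\xi|\}$, the moduli of the two terms therefore have integrals at most $Cd(x)^{-3/2}$ and $Cd(x)^{-2}$. This gives the bound on $V$ and the first part of \eqref{n3}. It also shows that the first term contributes $O(\nu\beta^{-3/2})$ to $\Gamma$. The second one contributes
$$
-2\nu\int_\R|Z|^2\im Z\,dx=\frac{2\lambda}{\pi a}\int_\R\frac{dy}{(1+y^2)^2}+O(\tau^{1/4}\lambda)=\frac\lambda a+O(\tau^{1/4}\lambda),
$$
again by \eqref{shape}.
\end{proof}

\subsection{The Volterra equation}

We first show that $S$ is the only large source in the equation for the second derivative. Let $E_t=e^{\zeta t\partial_x^2}$.

\begin{lem}\label{second}
Assume \eqref{B1} and \eqref{B2}. Then $g=(\psi-\Psi)_{xx}$ solves
\begin{equation}\label{geq}
g_t=\zeta g_{xx}+S+R,\qquad\|R\|_{L^1(I;L^2)}\le C\tau^{1/2}.
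\end{equation}
Moreover $g=g_1+g_2$, where $g_1(t)=\int_{-\tau}^tE_{t-s}S(s)\,ds$ and
\begin{equation}\label{g12}
\|g_1(t)\|_\infty\le C_0\A\lambda(t),\qquad\bigl\|\,\|g_2\|_\infty\bigr\|_*\le C\tau^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We use \eqref{Wx} and the identity $\psi(Z_{xx}+2ZZ_x)=\psi_{xxx}-Z\psi_{xx}$. They give
$$
\partial_x^2\bigl((\nu|Z|^2+iV)\psi\bigr)=(iV-\nu|Z|^2)\psi_{xx}+2\nu\bar Z\psi_{xxx}+2\nu\psi\Bigl|\frac{\psi_{xx}}{\psi}-Z^2\Bigr|^2 .
$$
Write the right-hand side as $S+R_1$. By \eqref{n1},
$$
|R_1|\le C\lambda|\psi_{xx}|+C\sqrt{\nu\lambda}\,\bigl(|\psi_{xxx}|+|\psi_{xx}|^2\bigr)+C\nu|\psi_x|\one_{|x|>r}.
$$
Since $\|\psi_{xx}\|_2\le C$ and $\|\psi_{xx}\|_\infty\le C(1+\|\psi_{xxx}\|_2)$, we obtain
$$
\|R_1\|_2\le C\lambda+C\sqrt\lambda\,\sqrt\nu\,\|\psi_{xxx}\|_2 .
$$
By \eqref{B1} and \eqref{intl}, $\|R_1\|_{L^1L^2}\le C\tau^{1/2}$. The remaining part of $R$ is
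$$
(\zeta-i)\Psi_{xxxx}-\frac{i}{2\sigma}F(\psi)_{xx}+\frac i2F(\Psi)_{xx},
$$
which is bounded in $L^\infty(I;L^2)$. This proves \eqref{geq}.

The kernel of $E_t$ is bounded by $(4\pi t)^{-1/2}$, so the bound on $g_1$ follows from \eqref{n2}. Finally, $g_2(t)=E_{t+\tau}g(-\tau)+\int_{-\tau}^tE_{t-s}R(s)\,ds$. We apply Lemma \ref{semigroup}(b) to the first term, and for each $s$ to the second one.
\end{proof}

\begin{prop}\label{volterra}
Assume \eqref{B1} and \eqref{B2}. Then
\begin{equation}\label{V}
\dot\beta=-b+\A\lambda+e\quad\text{on }I,\qquad\|e\|_*\le C\tau^{1/2}.
\end{equation}
Moreover, $\|\dot\xi\|_*+\|\dot\beta\|_*\le C\tau^{1/4}$ and, for $s,t\in I$,
\begin{equation}\label{holder}
|\xi(t)-\xi(s)|+|\beta(t)-\beta(s)|\le C\tau^{1/4}|t-s|^{3/4}\le C\tau^{1/2}|t-s|^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: motion of the neck.} Let $N(t)=1+\|\psi_{xx}(t)\|_\infty$. By \eqref{g12} and Lemma \ref{riesz}(b), $\|N\|_*\le C\tau^{1/4}$. At $x=\xi(t)$ we have $\psi_t+\dot\xi\psi_x=i\dot\beta$ and $\psi_x=a+O(\tau^{1/4})$. At the same point, \eqref{W} and \eqref{n1} give $\psi_t=\zeta\psi_{xx}+O((1+\lambda)\beta)$, and $(1+\lambda)\beta\le C\tau^{1/4}$ by \eqref{B2}. Taking real and imaginary parts,
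\begin{equation}\label{betadot}
|\dot\xi|\le CN,\qquad\dot\beta=\im\bigl(\zeta\psi_{xx}(t,\xi(t))\bigr)+O(\tau^{1/4}N).
\end{equation}
This gives the bounds on $\|\dot\xi\|_*$ and $\|\dot\beta\|_*$, and \eqref{holder} follows from Lemma \ref{riesz}(c).

\smallskip

{\it Step 2: the field radiated by the neck.} We have
$$
g_1(t,\xi(t))=\int_{-\tau}^t\frac{1}{\sqrt{4\pi\zeta(t-s)}}\int_\R\exp\Bigl(-\frac{(\xi(t)-x)^2}{4\zeta(t-s)}\Bigr)S(s,x)\,dx\,ds .
$$
For $\theta\ge0$, $|e^{-\theta/\zeta}-1|\le\min(2,\theta)\le\sqrt{2\theta}$. By \eqref{n2} and \eqref{holder}, the inner integral therefore equals
$$
i\lambda(s)\Bigl(1+O(\tau^{1/4})+O\Bigl(\min\Bigl(1,\frac{\beta(s)}{\sqrt{t-s}}\Bigr)\Bigr)\Bigr).
$$
The last error is $O(\tau^{1/4})$ unless $\sqrt{t-s}<\tau^{-1/4}\beta(s)$. For such $s$, \eqref{holder} gives
$$
|\beta(t)-\beta(s)|\le C\tau^{1/4}\beta(s)\le\beta(s)/2 .
$$
Hence $\lambda(s)\le C\lambda(t)$ and $\sqrt{t-s}\le2\tau^{-1/4}\beta(t)$. The integral of $\lambda(s)(t-s)^{-1/2}$ over these $s$ is then at most
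$$
C\tau^{-1/4}\lambda(t)\beta(t)\le C\tau^{-1/4}\frac{\nu}{\beta(t)}\le C\tau^{1/4},
$$
by \eqref{B2}. Since $\im(i\sqrt\zeta)=\sqrt{(1+\nu)/2}$, we conclude that
$$
\im\bigl(\zeta g_1(t,\xi(t))\bigr)=\A\lambda(t)+O\bigl(\tau^{1/4}(1+\A\lambda(t))\bigr).
$$

\smallskip

{\it Step 3: conclusion.} By \eqref{ab}, $\im(\zeta\Psi_{xx}(t,\xi(t)))=-b+O(\tau^{1/4})$. Insert $\psi_{xx}=\Psi_{xx}+g_1+g_2$ into \eqref{betadot}. We obtain the equation in \eqref{V}, with
$$
|e|\le C\tau^{1/4}(N+\A\lambda)+\|g_2\|_\infty .
$$
The right-hand side has norm $\|\cdot\|_*$ at most $C\tau^{1/2}$.
\end{proof}

\subsection{Uniform estimates and absence of vacuum}

\begin{prop}\label{uniform}
There exist $M$ and $\tau_0>0$ with the following property. For every $\tau\le\tau_0$ and all sufficiently small $\nu$, depending on $\tau$, the solution $\psi^\nu$ exists up to time $\tau$ and satisfies \eqref{B1} and \eqref{B2} on $I=[-\tau,\tau]$.
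\end{prop}

\begin{proof}
For $M\ge1$ and small $\tau$, the bounds are strict at $t_1=-\tau$. Assume that they hold on $I=[-\tau,t_1]$. We show that they then hold with a constant $C_0$ in place of $M$.

Multiply \eqref{V} by $\lambda$ and integrate over $I$. The key identity is
\begin{equation}\label{key}
\lambda\dot\beta=-\frac{d}{dt}\,\frac{\pi a^3\nu}{\beta}.
\end{equation}
With Lemma \ref{riesz}, it gives
$$
\frac{\pi a^3\nu}{\beta(t_1)}+\frac{[\lambda]^2}{\sqrt{32\pi}}\le\frac{\pi a^3\nu}{\beta(-\tau)}+\bigl(b(2\tau)^{1/4}+C\tau^{1/2}\bigr)[\lambda].
$$
We have $\nu/\beta(-\tau)\le2\tau/b$, and $C\tau^{1/4}\le1$ for small $\tau$. Hence $[\lambda]\le C_0\tau^{1/4}$ and $\nu/\beta(t_1)\le C_0\tau^{1/2}$. The same argument applies with any earlier time in place of $t_1$. This improves \eqref{B2}.

Next we use the $L^2$ energy identity for \eqref{geq}, together with \eqref{n2} and \eqref{g12}. For $t\in I$,
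\begin{align*}
\frac12\|g(t)\|_2^2+\nu\int_{-\tau}^t\|g_x\|_2^2\,ds
&\le\tau^4+C_0\int_I\lambda\|g\|_\infty\,ds+\|R\|_{L^1L^2}\|g\|_{L^\infty L^2}\\
&\le\tau^4+C_0[\lambda]\bigl(C_0[\lambda]+C\tau^{1/2}\bigr)+C\tau^{3/4}\le C_0\tau^{1/2}.
\end{align*}

It remains to bound $\phi=\psi-\Psi$ in $X^1$. We have
$$
\partial_x\bigl((\nu|Z|^2+iV)\psi\bigr)=(iV-\nu|Z|^2)\psi_x+2\nu\bar Z\psi_{xx}.
$$
So \eqref{n1} shows that $\|\phi_t-\zeta\phi_{xx}\|_{X^1}\le C(1+\lambda)$. By Lemma \ref{semigroup}(a) and \eqref{intl}, $\|\phi\|_{X^1}\le C\tau^{1/2}\le\tau^{1/4}$. Since also $\sqrt\nu\|\Psi_{xxx}\|_{L^2(I\times\R)}\le\tau^{1/4}$, this improves \eqref{B1}.

We now fix $M=2C_0\ge1$, and then $\tau_0$. Under \eqref{B1} and \eqref{B2}, $\psi$ is bounded in $X^2$ and $|\psi|\ge c\beta\ge c\nu$. By Proposition \ref{local} and continuity, we reach $t_1=\tau$.
\end{proof}

\subsection{The force exerted on the neck}

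The functions $\xi$, $\beta$ and $\lambda$ do not depend on $\tau$, so Proposition \ref{uniform} can be used at every scale $\tau\le\tau_0$. We compare $\lambda$ with the force that would keep the neck exactly closed:
$$
\lambda_*(t)=b\sqrt{\frac{8}{\pi t}}\ \one_{t>0},\qquad\A\lambda_*=b\,\one_{t>0}.
$$

\begin{prop}\label{asym}
For every $\tau\in(0,\tau_0]$,
$$
\limsup_{\nu\to0}\beta(\tau)\le C\tau^{5/4},\qquad
\limsup_{\nu\to0}\Bigl|\int_{-\tau}^\tau\lambda\,dt-b\sqrt{\frac{32\tau}{\pi}}\Bigr|\le C\tau^{5/8}.
$$
\end{prop}

\begin{proof}
Take $I=[-\tau,\tau]$. By scaling, $[\lambda_*\one_{[0,\kappa]}]=C\kappa^{1/4}$ for $0<\kappa\le\tau$. Equation \eqref{V} reads
$$
\dot\beta=-b\one_{t<0}+\A(\lambda-\lambda_*)+e .
$$
Multiply it by $\lambda-\lambda_*$. Since $\int_I(\lambda+\lambda_*)|e|\le C\tau^{3/4}$, we get
\begin{equation}\label{comp}
\frac{[\lambda-\lambda_*]^2}{\sqrt{32\pi}}+\int_0^\tau\lambda_*\dot\beta\,dt\le\int_I\lambda\dot\beta\,dt+b\int_{-\tau}^0\lambda\,dt+C\tau^{3/4}.
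\end{equation}
By \eqref{key}, the first term on the right is at most $\pi a^3\nu/\beta(-\tau)$, which tends to $0$.

Fix $\kappa\in(0,\tau)$. By Proposition \ref{before}, as $\nu\to0$ we have $\lambda\to0$ uniformly on $[-\tau,-\kappa]$, and $\limsup\beta(-\kappa)\le C\kappa$. Lemma \ref{riesz}(b) and \eqref{holder} then give
$$
\limsup_{\nu\to0}\int_{-\tau}^0\lambda\,dt\le C\kappa^{1/4},\qquad\limsup_{\nu\to0}\beta(\kappa)\le C\kappa^{3/4}.
$$
Now $\lambda_*$ is decreasing on $(0,\tau]$ and $\beta$ is positive. Integrating by parts on $[\kappa,\tau]$, and using the bound on $\|\dot\beta\|_*$ on $[0,\kappa]$, we find
$$
\int_0^\tau\lambda_*\dot\beta\,dt\ge\lambda_*(\tau)\beta(\tau)-\lambda_*(\kappa)\beta(\kappa)-C\kappa^{1/4}.
$$
Let $\nu\to0$ and then $\kappa\to0$ in \eqref{comp}. We obtain
$$
\limsup_{\nu\to0}\Bigl(\frac{[\lambda-\lambda_*]^2}{\sqrt{32\pi}}+\lambda_*(\tau)\beta(\tau)\Bigr)\le C\tau^{3/4}.
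$$
This gives the first bound. The second one follows from Lemma \ref{riesz}(a), because $\int_0^\tau\lambda_*=b\sqrt{32\tau/\pi}$.
\end{proof}

\section{The viscous limit: a solution which is not the Schr\"odinger one}\label{sec5}

We can now state and prove the main result. Recall that the initial time is $-T^*$ and that the phase slip takes place at the origin.

\begin{theorem}\label{main}
Let $(\rho_0,u_0)$ be an admissible datum which leads to a phase slip, normalized by \eqref{ab}, and let $\Psi$ be the corresponding solution of \eqref{NLS}. There exist $\tau_0,\nu_0,C>0$ such that the following hold.

\smallskip

\noindent {\rm (i)} For $0<\nu\le\nu_0$, System \eqref{QNS} with datum $(\rho_0,u_0)$ has a unique classical solution $(\rho^\nu,u^\nu)$ on $[-T^*,\tau_0]$. Its wave function satisfies $\|\psi^\nu(t)\|_{X^2}\le C$ and $|\psi^\nu|\ge\nu/C$. As $\nu\to0$, $\psi^\nu\to\Psi$ in $C([-T^*,0];X^2)$.

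\smallskip

\noindent {\rm (ii)} For every $t\in(0,\tau_0]$,
$$
\limsup_{\nu\to0}\ \min_x\sqrt{\rho^\nu(t,x)}\le Ct^{5/4},\qquad
\liminf_{\nu\to0}\ \max_{|x|\le r}\Bigl(|\Psi(t,x)|-\sqrt{\rho^\nu(t,x)}\Bigr)\ge\frac{bt}{2}.
$$

\noindent {\rm (iii)} Every sequence $\nu\to0$ has a subsequence along which $\psi^\nu\to\psi$ in $C([-T^*,\tau_0];C^1_{\rm loc}(\R))$. The pair $\rho=|\psi|^2$, $m=2\im(\bar\psi\psi_x)$ is a conservative weak solution of the quantum Euler system \eqref{QE} with datum $(\rho_0,\rho_0u_0)$. For every $t\in(0,\tau_0]$, one has $\rho(t)\ne|\Psi(t)|^2$.

\smallskip

\noindent {\rm (iv)} For every such limit there are continuous real functions $\xi,\beta,\Theta$ on $[0,\tau_0]$, with $\Theta$ nondecreasing, such that in the sense of distributions on $(0,\tau_0)\times\R$,
\begin{equation}\label{limit}
\begin{gathered}
\psi_t=i\psi_{xx}-\tfrac i2F(\psi)+i\,\one_{x>\xi(t)}\,\psi\,\dot\Theta,\\
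\psi(t,\xi(t))=i\beta(t),\qquad\beta\ge0,\qquad\beta\,\dot\Theta=0 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{law}
\beta(t)\le Ct^{5/4},\qquad\Bigl|\Theta(t)-\frac ba\sqrt{\frac{32\,t}{\pi}}\Bigr|\le Ct^{5/8}.
\end{equation}
In particular, $\rho$ has a vacuum point at uncountably many times in every interval $(0,t)$, whereas $\Psi$ has no zero for $0<t\le\tau_0$.
\end{theorem}

\begin{proof}
We decrease $\tau_0$ when needed.

\smallskip

(i) Existence, uniqueness and the bounds follow from Propositions \ref{equiv}, \ref{local}, \ref{before} and \ref{uniform}. By Proposition \ref{before} and \eqref{B1},
$$
\limsup_{\nu\to0}\|\psi^\nu-\Psi\|_{C([-T^*,0];X^2)}\le M\tau^{1/4}
$$
for every $\tau\le\tau_0$. This proves the convergence.

\smallskip

(ii) We have $\sqrt{\rho^\nu(t,\xi^\nu(t))}=\beta^\nu(t)$, so the first bound comes from Proposition \ref{asym}. Let $C_1$ be large. By \eqref{ab}, $|\im\Psi(t,x)|\ge bt-Ct^2$ for $|x|\le C_1t$, and $|\re\Psi(t,x)|\ge\frac78a|x|-C_0t\ge bt$ for $C_1t\le|x|\le r$. For $|x|\ge r$, $|\Psi|$ is bounded from below. Therefore $|\Psi(t,\cdot)|\ge bt-Ct^2$ on $\R$, and the second bound follows.

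\smallskip

(iii) We use the estimates of Section \ref{sec4} on $[-\tau_0,\tau_0]$. At earlier times $|\psi^\nu|$ is bounded from below, and $\nu|Z|^2+|V|=O(\nu)$. By \eqref{W} and \eqref{n1}, the $L^2_{\rm loc}$ norm of $\psi_t^\nu$ is $O(1+\lambda)$. By Lemma \ref{riesz}(b),
\begin{equation}\label{equi}
\int_s^t\lambda\le C|t-s|^{1/4}.
\end{equation}
The bound in $X^2$ and Ascoli's theorem give the compactness. At each time, the limit $\psi$ has at most one zero, because $\re\psi_x\ge3a/4$ on $[-r,r]$.

By \eqref{hydro},
$$
\rho^\nu u^\nu\to m,\qquad\rho^\nu\bigl((u^\nu)^2+(v^\nu)^2\bigr)=4|\psi_x^\nu|^2(1+O(\nu))\to4|\psi_x|^2,
$$
locally uniformly. Wherever $\psi\neq0$, we have $4|\psi_x|^2=m^2/\rho+4((\sqrt\rho)_x)^2$. The momentum equation in \eqref{QNS} can be written as
$$
(\rho u)_t+\bigl(\rho(u^2+v^2)+p(\rho)\bigr)_x=\rho_{xxx}+2\nu(\rho u_x)_x .
$$
Since $|\rho^\nu u_x^\nu|\le C(|\psi_{xx}^\nu|+|\psi_x^\nu|)$, the viscous term tends to $0$. So $(\rho,m)$ solves \eqref{QE}.

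The dissipation also tends to $0$. Indeed, $\rho u_x^2\le8(|\psi_{xx}|^2+|\psi_x|^4/|\psi|^2)$, and hence
\begin{equation}\label{diss}
\nu\iint\rho^\nu(u_x^\nu)^2\,dx\,dt\le C\nu+C\int_{-\tau_0}^{\tau_0}\frac{\nu}{\beta^\nu}\,dt\le C\nu+C\sqrt\nu\Bigl(\int_{-\tau_0}^{\tau_0}\lambda\,dt\Bigr)^{1/2}\le C\sqrt\nu .
\end{equation}
By the mass equation, $\rho^\nu-1$ is bounded in $L^\infty_tL^2$. The flux $\mathsf f$ in \eqref{energy} is therefore bounded in $L^\infty_tL^1(\{|x|\ge r\})$, uniformly in $\nu$. Test \eqref{energy} with $\chi(x/\ell)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. Letting $\nu\to0$ and then $\ell\to\infty$, we find that the energy of $(\rho,m)$ is constant. Finally, $\rho(t)\ne|\Psi(t)|^2$ by (ii).

\smallskip

(iv) By \eqref{holder}, we may assume that $\xi^\nu\to\xi$ and $\beta^\nu\to\beta\ge0$ uniformly on $[-\tau_0,\tau_0]$. By Lemma \ref{neck},
$$
(\nu|Z|^2+iV)\psi^\nu=i\,\Gamma\,\one_{x>\xi^\nu}\,\psi^\nu+O(\nu/\beta^\nu)
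$$
uniformly in $x$. The error tends to $0$ in $L^1_tL^\infty_x$, as in \eqref{diss}.

Let $\Theta^\nu(t)=\int_{-\tau_0}^t\Gamma$. We have $|\Gamma|\le C\lambda$, so by \eqref{equi} a subsequence converges uniformly to a continuous function $\Theta$, and $\Gamma\,dt$ converges weakly as a measure to $\dot\Theta$. The last term in \eqref{n3} is $O(\nu^{1/4}\lambda^{3/4})$ and tends to $0$ in $L^1$. Hence $\Theta$ is nondecreasing. By Proposition \ref{before}, it vanishes for $t\le0$. The functions $\one_{x>\xi^\nu}\psi^\nu$ converge in $C_tL^1_{\rm loc}$, so we can pass to the limit in \eqref{W}. Also $\int\beta^\nu|\Gamma|\,dt\le C\int\nu/\beta^\nu\,dt\to0$, which gives $\beta\dot\Theta=0$. This proves \eqref{limit}.

The bounds \eqref{law} follow from Proposition \ref{asym} and from \eqref{n3} used with $\tau=t$. For the last assertion, the measure $\dot\Theta$ has no atoms, gives positive mass to every interval $(0,t)$, and is carried by $\{\beta=0\}$.
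\end{proof}

\begin{rem}\rm
A solution of \eqref{QNS} is a planar solution of \eqref{QNSd} on $\R\times\mathbb T^{d-1}$. So the Schr\"odinger solution fails to be selected in every dimension. The viscous solutions in Theorem \ref{main} are smooth and have positive density. The failure is therefore unrelated to the way weak solutions of \eqref{QNSd} are defined on the vacuum.
\end{rem}

\begin{rem}\rm
Three questions are left open. First, we expect that $\beta\equiv0$ on a time interval and that the limit is unique. We have proved only that all limit points obey \eqref{limit} and \eqref{law}. Second, the proof uses the dispersive bound on the line, which expresses that the waves emitted by the neck do not come back. It does not apply on the torus, which is the setting of \cite{BGL}. Third, the analogue of a phase slip for non-planar flows is the nucleation of a vortex pair or of a vortex ring. We do not know whether viscosity prevents it as well.
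\end{rem}

\section{Appendix}

\subsection{The quadratic form $[\,\cdot\,]^2$}

\begin{lem}\label{riesz}
Let $I=[-\tau,t_1]\subset[-\tau,\tau]$, and let $I'\subset I$ be an interval.

\noindent {\rm (a)} If $f$ is real and $[\,|f|\,]<\infty$, then $\int_If\,\A f=[f]^2/\sqrt{32\pi}\ge0$ and $|\int_If|\le C_0\tau^{1/4}[f]$.

\noindent {\rm (b)} If $\omega\ge0$, then $\int_{I'}\omega\le|I'|^{1/4}[\omega]$ and $\|\A\omega\|_*\le[\omega]$. In particular, $\|1\|_*\le(2\tau)^{1/4}$.

\noindent {\rm (c)} For every function $e$, $\int_{I'}|e|\le2|I'|^{3/4}\|e\|_*$.
\end{lem}

\begin{proof}
Extend functions by $0$ outside $I$. The Fourier transform of $|t|^{-1/2}$ is a positive multiple of $|k|^{-1/2}$. So $[f]$ is a multiple of the norm of $f$ in $\dot H^{-1/4}(\R)$, and the Cauchy-Schwarz inequality holds for the associated bilinear form. The identity in (a) follows by symmetry in $(t,s)$. For the inequality in (a), pair $f$ with $\chi(t/\tau)$, where $\chi$ is a smooth cutoff equal to $1$ on $[-1,1]$. Its norm in $\dot H^{1/4}$ is $C_0\tau^{1/4}$.

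In (b), the first bound holds because the kernel is at least $|I'|^{-1/2}$ on $I'\times I'$. The second one is the Cauchy-Schwarz inequality. For (c), note that $[\one_{I'}]^2=\frac83|I'|^{3/2}$.
\end{proof}

\subsection{Estimates for the linear flow}

\begin{lem}\label{semigroup}
Let $E_t=e^{\zeta t\partial_x^2}$. The following bounds hold with constants independent of $\nu$.

\noindent {\rm (a)} For $k\ge1$ and $0<t\le T$,
$$
\|E_tf\|_{X^k}\le C_T\|f\|_{X^k},\qquad\|E_tf\|_{X^{k+1}}\le\frac{C_T}{\sqrt{\nu t}}\|f\|_{X^k}.
$$

\noindent {\rm (b)} For $f\in L^2$, $s\in I$ and $\omega\ge0$,
$$
\int_{I\cap\{t>s\}}\omega(t)\,\|E_{t-s}f\|_\infty\,dt\le[\omega]\,\|f\|_2 .
$$
\end{lem}

\begin{proof}
(a) The symbol of $E_t$ has modulus $e^{-\nu tk^2}$ at frequency $k$, which gives the bounds on the derivatives. Moreover $|e^{-\zeta tk^2}-1|\le\sqrt{2t}\,|k|$. Hence
$$
\|E_tf-f\|_\infty\le\|E_tf-f\|_{H^1}\le C_T\|f_x\|_2 .
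$$

(b) This is the usual $TT^*$ argument, with a weight in time. The operator $E_{t'-s}E_{t-s}^*$ equals $e^{z\partial_x^2}$ with $z=\zeta(t'-s)+\bar\zeta(t-s)$. We have $\re z\ge0$ and $|z|\ge|t-t'|$, so its kernel is bounded by $(4\pi|t-t'|)^{-1/2}$. If $\|G(t)\|_1\le\omega(t)$, it follows that
$$
\Bigl\|\int_{I\cap\{t>s\}}E_{t-s}^*G(t)\,dt\Bigr\|_2^2\le[\omega]^2 .
$$
Pairing with $f$ and taking the supremum over $G$ gives the result.
\end{proof}

\end{document}
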